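# Chiral lattice current algebras: representations, factorization and sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Faddeev, Fröhlich and Schomerus studied the representations of the lattice current algebra of a semisimple modular Hopf algebra $H$. They had to combine left and right currents, because the centre of one chiral half depends on the number of sites. We prove chiral versions of both of their main theorems, without semisimplicity. The dependence on the number of sites is governed by one automorphism of a canonical subquotient of $H$, and it disappears in the continuum limit. The localized transportable sectors of the limit form the braided category $\operatorname{Rep}H$. The last result includes $U_q(\mathfrak g)$ at generic $q$ and the small quantum groups.

## 1. Introduction

### 1.1 The algebras

The ground field $\Bbbk$ is algebraically closed. Let $(H,R,v)$ be a ribbon Hopf algebra. As in [1], $v$ is central, $S(v)=v$, and
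$$R\Delta=\Delta'R,\quad(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\quad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},\quad R_{21}R=(v\otimes v)\Delta(v^{-1}).$$
For an algebra $\mathcal X$, the *components* of $J\in H\otimes\mathcal X$ are the elements $\varphi(J)=(\varphi\otimes\mathrm{id})J$ with $\varphi\in H^*$. Superscripts $1,2$ label auxiliary copies of $H$, on which $R,v,\Delta,\varepsilon$ act.

We call $H$ *factorizable* if it is finite-dimensional and $\varphi\mapsto\varphi(R_{21}R)$ is bijective. Finite-dimensional semisimple modular Hopf algebras are factorizable (see [4]).

For $N\ge3$, the **chiral algebra** $\mathcal J_N$ is generated by the components of $J_n$, $n\in\mathbb Z/N$, subject to $\varepsilon(J_n)=1$ and
$$J_n^1J_n^2=R\,\Delta(J_n),\qquad J_n^1RJ_{n+1}^2=J_{n+1}^2J_n^1. \tag{1}$$
Currents on non-adjacent links commute. The **full algebra** is the smash product $\mathcal K_N=\mathcal J_N\#H^{\otimes N}$, where the copy $\iota_n(H)$ at site $n$ satisfies
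$$\iota_n(\xi)J_n=J_n\,(\mathrm{id}\otimes\iota_n)\Delta(\xi),\qquad J_{n+1}\iota_n(\xi)=(\mathrm{id}\otimes\iota_n)\Delta(\xi)\,J_{n+1} \tag{2}$$
and commutes with the other currents. Write $[n]$ for a tensor leg placed in $\iota_n(H)$, and $a$ for the auxiliary leg. The right currents $J_n^R=R_{a[n]}J_n^{-1}R_{[n-1]a}$ generate a subalgebra $\mathcal J_N^R$.

For a linearly ordered set $\Sigma$, let $\mathcal A(\Sigma)$ be generated by the components of *holonomies* $U_{xy}$, $x<y$, subject to $\varepsilon(U_{xy})=1$ and
$$U_{xy}^1U_{xy}^2=R\,\Delta(U_{xy}),\qquad U_{xy}^1RU_{yz}^2=U_{yz}^2U_{xy}^1,\qquad U_{xy}U_{yz}=v\,U_{xz}. \tag{3}$$
Holonomies over disjoint closed intervals commute. The last relation in (3) is the block-spin rule of [1] for subdividing a link. Put $\mathcal B_N=\mathcal A(\{0,\dots,N-1\})$.

### 1.2 Previous results

Let $H$ be semisimple and modular. Theorem A of [1] labels the irreducible representations of $\mathcal K_N$ by pairs of irreducible representations of $H$. Theorem B of [1] identifies the braided representation category of a limit $\mathcal K_\infty$ with that of the double $D(H)$. The authors call it "rather crucial" to combine the chiralities, since the centre of $\mathcal J_N$ changes with the parity of $N$.

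The later extensions known to me are also non-chiral.

* Nill [4] treated the one-site algebra $\mathcal K_1\cong D(H)$ without semisimplicity and identified $\mathcal K_N$ with a Hopf spin chain.
* Nill and Szlachányi [5] proved that the Doplicher–Haag–Roberts (DHR) sectors of the infinite chain of a finite-dimensional $C^*$-Hopf algebra form $\operatorname{Rep}D(H)$.
* Hausser and Nill [6] constructed these chains and their localized $D(H)$-coactions for weak quasi-Hopf algebras.
* Jones [7] extended [5] to fusion spin chains. There, and for the abstract spin chains satisfying the hypotheses of [8], the category of sectors is a Drinfeld centre.

The chiral algebra goes back to [2], and its $U(1)$ case is analysed in [3]. A similar parity effect is known for stated $SL(n)$-skein algebras [9]. I know of no earlier general structure theorem or classification of sectors for the chiral algebra.

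### 1.3 New results

In Section 4 we attach to a factorizable $H$ its *core*: a subquotient Hopf algebra $C$ with an automorphism $\theta$. We also define twisted doubles $D_N=D(\mathrm{id}_C,\theta^N)$, of dimension $(\dim C)^2$.

**Theorem 1 (chiral Theorem A).** *Let $H$ be a factorizable ribbon Hopf algebra, not necessarily semisimple. Let $d=\dim H$, $c=\dim C$ and $N\ge3$.*

**(a)** *We have $\mathcal J_N\cong H\otimes\mathcal B_N$. The algebra $\mathcal B_N\otimes\mathcal B_N^{\rm op}$ is Morita equivalent to $D_N$, by a functor multiplying dimensions by $c/d^{N-1}$. In particular*
$$|\operatorname{Irr}\mathcal J_N|=|\operatorname{Irr}H|\cdot\sqrt{|\operatorname{Irr}D_N|}.$$

**(b)** *The following are equivalent:*

1. *the linear map $x\mapsto x_1S^{-1}\theta^N(x_2)$ is bijective on $C$;*
2. *$\mathcal J_N$ is Morita equivalent to $H$;*
3. *multiplication $\mathcal J_N\otimes\mathcal J_N^R\to\mathcal K_N$ is an isomorphism.*

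*We call such $N$ regular. For regular $N$, $\mathcal J_N\cong\operatorname{Mat}_{d^{(N-1)/2}}(H)$.*

**(c)** *The regular $N$ form an infinite set with bounded gaps.*

**(d)** *For every infinite sequence of subdivisions of links, through regular sizes or not,*
$$\varinjlim\mathcal J_N\cong H\otimes\textstyle\bigotimes_{1}^{\infty}\operatorname{Mat}_d .$$

So for regular $N$ the classification in [1] is the tensor square of a chiral one. For small quantum groups the regular $N$ are the odd ones, but in general any period can occur (Section 7).

For $d>1$ the algebra in (d) has uncountably many simple modules, so a version of Theorem B needs a selection criterion. We use the DHR criterion, in the algebraic form of [5, 7].

Let $\Sigma$ be dense without endpoints. An example is the set of dyadic points of $(0,1)$, obtained by subdividing all links indefinitely and removing the base point. Put $\mathcal A=\mathcal A(\Sigma)$, and write $\mathcal A_{<x}$, $\mathcal A_{\le x}$, $\mathcal A[x,y]$ and so on for the subalgebras attached to intervals.

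A vector in an $\mathcal A$-bimodule is *localized in* $[x,y]$ if it commutes with $\mathcal A_{<x}$ and $\mathcal A_{>y}$. A bimodule is a **sector** if, for all $x<y$, it is isomorphic to some $p\mathcal A^n$ with left action given by a homomorphism $\rho:\mathcal A\to\operatorname{Mat}_n(\mathcal A)$, where $p=\rho(1)$ and
$$\rho(b)=bp=pb\qquad(b\in\mathcal A_{<x}\cup\mathcal A_{>y}).$$

In the next theorem $H$ may also be the full dual $\mathcal O^*$ of any coribbon Hopf algebra $\mathcal O$. Then $H^{\otimes n}\otimes\mathcal X$ means the convolution algebra $\operatorname{Hom}(\mathcal O^{\otimes n},\mathcal X)$, linear maps out of $H$ are continuous, and $\operatorname{Rep}H$ means finite-dimensional $\mathcal O$-comodules. We assume minimality:

> **(M)** In every object of $\operatorname{Rep}H$, a subspace stable under the components of $R$ and of $R_{21}$ is a submodule.

This holds for factorizable $H$. It also holds for $\mathcal O=\mathcal O_q(G)$ with $q$ not a root of unity, since those components generate $U_q(\mathfrak g)$.

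**Theorem 2 (chiral Theorem B).** *Assume (M). The category of sectors of $\mathcal A$, with the product $\otimes_{\mathcal A}$, has a unique braiding sending $e\otimes e'$ to $e'\otimes e$ whenever $e$ is localized strictly to the left of $e'$. It is braided equivalent to $\operatorname{Rep}H$.*

The product and the braiding are thus determined by the local algebras alone. The resulting category need not be semisimple, finite, or a Drinfeld centre. For $U_q(\mathfrak g)$ at irrational level it is, by [12], the Kazhdan–Lusztig category of the continuum current algebra.

The results are algebraic. We make no claim about $*$-structures or about truncated (weak quasi-Hopf) quantum groups.

## 2. Open chains

The facts in this section are standard in substance [1, 13].

A current $J$ is invertible. To get a left inverse, apply $x\otimes y\mapsto S(x)y$ to $R^{-1}J^1J^2=\Delta(J)$. To get a right inverse, apply $x\otimes y\mapsto xS^{-1}(y)$ to $J^1J^2R^{-1}=\Delta'(J)$. Also
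$$R_{21}J^1J^2=J^2J^1R_{12}. \tag{4}$$
Relations (3) and (4) give, for $x<y<z$,
$$R_{21}U_{xy}^1U_{xz}^2=U_{xz}^2U_{xy}^1,\qquad U_{yz}^2U_{xz}^1=U_{xz}^1U_{yz}^2R_{21}. \tag{5}$$

For adjacent currents,
$$(J_nJ_{n+1})^1(J_nJ_{n+1})^2=J_n^1J_n^2R_{21}J_{n+1}^1J_{n+1}^2=R\,(R_{21}R)\,\Delta(J_nJ_{n+1}).$$
So $v^{-1}J_nJ_{n+1}$ is again a current, and it satisfies (1) with its neighbours. For finite $F$, the algebra $\mathcal A(F)$ is therefore the open chain with relations (1) on consecutive links.

The *gauge action* at a site $z$ is the module algebra action
$$\xi\triangleright U_{xz}=U_{xz}\xi,\qquad\xi\triangleright U_{zy}=S(\xi)U_{zy},$$
which is trivial on the other holonomies. The one-link algebra is $H^*$ (or $\mathcal O$) with the product dual to $R\Delta$, which is associative by the Yang–Baxter equation. The second relation in (1) says that the chain is an iterated braided tensor product of one-link algebras, for the gauge actions and the inverse braiding. Hence
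$$\varphi_1\otimes\dots\otimes\varphi_n\mapsto\varphi_1(J_1)\cdots\varphi_n(J_n)$$
is a linear bijection onto $\mathcal A(F)$.

In these coordinates, subdividing a link sends a functional $\varphi$ to $\psi(x,y)=\varphi(v^{-1}xy)$. Invariance at the new site means $\psi(x\xi,y)=\psi(x,\xi y)$, which characterizes the image. Invariance at an end site means that the end link does not occur. We obtain:

* **(P1)** For $\Sigma'\subset\Sigma$, $\mathcal A(\Sigma')$ embeds in $\mathcal A(\Sigma)$ as the set of elements invariant at all sites outside $\Sigma'$.
* **(P2)** Multiplication identifies both $\mathcal A_{\le z}\otimes\mathcal A_{\ge z}$ and $\mathcal A_{\ge z}\otimes\mathcal A_{\le z}$ with $\mathcal A(\Sigma)$ as vector spaces.

For finite-dimensional $H$ we get $\dim\mathcal B_N=d^{N-1}$. By counting dimensions, $\mathcal B_N$ is presented by the $U_{0\nu}$ with $\varepsilon(U_{0\nu})=1$ and the first relations of (3) and (5). Reverse the products and the order of the indices $\nu$, and swap legs 1 and 2. This gives the same presentation for $H^{\rm cop}=(H,\Delta',R_{21},v)$. Thus
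$$\mathcal B_N(H^{\rm cop})\cong\mathcal B_N^{\rm op}. \tag{6}$$

## 3. Proof of Theorem 2

Applying (M) to a graph shows that a linear map commuting with the components of $R$ and $R_{21}$ is $H$-linear. In particular, a vector invariant under these components is $H$-invariant. The components of $R$ and $R^{-1}$ have the same span, and likewise for $R_{21}$.

**Lemma 3 (Haag duality).** *Let $I$ be an open interval or open half-line of $\Sigma$. If $b\in\mathcal A$ commutes with $\mathcal A(I)$, then $b\in\mathcal A(\Sigma\setminus I)$.*

*Proof.* Let $b\in\mathcal A(F)$ with $F$ finite, and let $z\in F\cap I$. Choose $w<z<w'$ in $I$ with $[w,w']\cap F=\{z\}$. Put $P=U_{wz}$ and $Q=U_{zw'}$. Let $J_-$ and $J_+$ be the links of $F$ ending and starting at $z$, where these exist. By (3) and (5),
$$(P^2)^{-1}J_-^1P^2=J_-^1R_{21}^{-1},\qquad(P^2)^{-1}J_+^1P^2=R_{21}J_+^1,$$
$$Q^2J_-^1(Q^2)^{-1}=J_-^1R_{12},\qquad Q^2J_+^1(Q^2)^{-1}=R_{12}^{-1}J_+^1.$$
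The other links of $F$ commute with $P$ and $Q$. Let second legs act by the gauge action at $z$. Then
$$P^{-1}(1\otimes b)P=R^{-1}\triangleright(1\otimes b),\qquad Q(1\otimes b)Q^{-1}=R_{21}\triangleright(1\otimes b),$$
because in each equation both sides are algebra maps in $b$ and agree on generators. By hypothesis both left sides equal $1\otimes b$. So $b$ is invariant at $z$, and (P1) finishes the proof. ∎

### 3.1 The functor

We use the local coaction of [2]. Define $\delta_z:\mathcal A\to H\otimes\mathcal A$ as follows, with 2 labelling the new copy of $H$:
$$\delta_z(U_{xz}^1)=U_{xz}^1R_{12},\qquad\delta_z(U_{zy}^1)=R_{21}U_{zy}^1,$$
and $\delta_z(b)=1\otimes b$ on $\mathcal A_{<z}$ and $\mathcal A_{>z}$.

On each finite chain through $z$ this respects (1), by the coproduct formulas for $R$ and the Yang–Baxter equation. It is compatible with subdivision, and it is coassociative. Moreover
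$$U_{xy}\,\delta_y(b)=\delta_x(b)\,U_{xy}\qquad(b\in\mathcal A). \tag{7}$$
Indeed, let $U_{xy}=J_n$ be a single link. For $b$ a component of $J_n$, (7) is (4). For $b$ a component of $J_{n\pm1}$, it is the second relation in (1). The general case follows by multiplying links.

For $V\in\operatorname{Rep}H$, let $E_z(V)=V\otimes\mathcal A$ with left action through $\delta_z$. Coassociativity makes $E_z$ a monoidal functor. By (7), multiplication by $v^{-1}U_{xy}$ is an isomorphism $E_y\to E_x$. It is monoidal because
$$(v\otimes v)^{-1}R_{21}U^1U^2=\Delta(v^{-1}U).$$
In particular, $E_z(V)$ is a sector.

A bimodule map $E_z(V)\to E_z(W)$ is a matrix whose entries commute with $\mathcal A_{<z}$ and $\mathcal A_{>z}$. By Lemma 3 and (P1) the entries are scalars. The matrix then intertwines the components of $R$ and $R_{21}$, so it is $H$-linear. Thus $E_z$ is fully faithful.

### 3.2 Every sector is of the form $E_z(V)$

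Let $X$ be a sector and fix $z$.

*Step 1: localization at a point.* Let $X^>$ and $X^<$ be the spaces of vectors commuting with $\mathcal A_{>z}$ and $\mathcal A_{<z}$ respectively. Put $X_z=X^>\cap X^<$.

Choose a presentation $X=p\mathcal A^n$ for an interval to the left of $z$. By Lemma 3, $p$ has entries in $\mathcal A_{\le z}$ and $X^>=p\mathcal A_{\le z}^n$. By (P2), multiplication $X^>\otimes\mathcal A_{\ge z}\to X$ is bijective. An interval to the right of $z$ shows in the same way that $X^<\otimes\mathcal A_{\le z}\to X$ is bijective.

The latter is a map of $\mathcal A_{>z}$-bimodules, with $\mathcal A_{>z}$ acting on the factor $X^<$ only. Taking central vectors gives $X_z\otimes\mathcal A_{\le z}\cong X^>$. Hence
$$X_z\otimes\mathcal A\cong X .$$
The space $V=X_z$ is finite-dimensional, since $X$ is finitely generated. The left action is now a unital homomorphism $\rho:\mathcal A\to\operatorname{End}V\otimes\mathcal A$, equal to $b\mapsto1\otimes b$ on $\mathcal A_{<z}$ and $\mathcal A_{>z}$.

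*Step 2: the form of $\rho$.* Put $P_+=U_{wz}$ for $w<z$, and $P_-=U_{zw}^{-1}$ for $w>z$. Then $\delta_z(P_\pm)=P_\pm R^\pm$, where $R^+=R$ and $R^-=R_{21}^{-1}$.

By Lemma 3, the entries of $r^\pm=P_\pm^{-1}\rho(P_\pm)$ lie in the algebra of the closed interval between $w$ and $z$. By the last relation in (3), $r^\pm$ does not depend on $w$. Density and (P1) then give $r^\pm\in H\otimes\operatorname{End}V$.

*Step 3: the $H$-action.* Take $z'>z$ and put $U=U_{zz'}$. The entries of a vector $e\in X_{z'}\subset V\otimes\mathcal A$ commute with the algebras of the three intervals of $\Sigma\setminus\{z,z'\}$. By Lemma 3 they lie in $\mathcal A(\{z,z'\})$. So $e=(\phi_e\otimes\mathrm{id})(U)$ for a unique linear map $\phi_e:H\to V$. By Step 1, $X_{z'}$ generates $X$ as a right module. Therefore
$$\Phi:H\otimes X_{z'}\to V,\qquad h\otimes e\mapsto\phi_e(h)$$
is onto.

For $b\in\mathcal A_{<z'}$, equation (7) gives
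$$\rho(b)e=eb=(\phi_e\otimes\mathrm{id})(\delta_z(b)U).$$
Take for $b$ the components of $P_\pm$, with $w<z'$, and cancel $P_\pm$ on the left. Since $\varphi\mapsto\varphi(U)$ is injective,
$$r^\pm(1\otimes\phi_e(h))=(\mathrm{id}\otimes\phi_e)\big(R^\pm(1\otimes h)\big)\qquad(h\in H).$$
Thus $\ker\Phi$ is stable under left multiplication by the components of $R^\pm$. By (M) it is a submodule. (If $H=\mathcal O^*$, first pass to a finite-dimensional quotient algebra through which all $\phi_e$ factor.) So $V$ is an $H$-module in which $R^\pm$ acts as $r^\pm$. Hence $X\cong E_z(V)$.

### 3.3 The braiding

The tensors $e\otimes e'$ in the statement generate the product as a right module, which gives uniqueness. It remains to check that the image of the braiding $\tau R$ of $\operatorname{Rep}H$, with $\tau$ the flip, has the stated property.

Let $e$ and $e'$ be localized in $[x,y]$ and $[x',y']$, with $y<x'$. We may work with $E_y$. Put $U=U_{yx'}$. By Lemma 3 and (7), $e$ is a sum of vectors $e_0b$ and $e'$ is a sum of vectors $e_0'b'$, where
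$$e_0=\nu\otimes1,\quad e_0'=U(\omega\otimes1),\quad b\in\mathcal A[x,y],\quad b'\in\mathcal A[x',y'].$$
Here $b$ commutes with $e_0'$ and $b'$, and $b'$ commutes with $e_0$. So it suffices to treat $e_0$ and $e_0'$. By the definition of $\delta_y$,
$$e_0\otimes e_0'=U^2(\nu\otimes\omega),\qquad e_0'\otimes e_0=\tau R_{12}U^2(\nu\otimes\omega).$$
This proves Theorem 2. ∎

## 4. The core

From now on all Hopf algebras are finite-dimensional.

### 4.1 Pairs and cycles

A *pair* consists of two Hopf maps $f,g:K\to L$. Let $\mathcal Y(f,g)$ be the category of finite-dimensional left $K$-modules with a left $L$-coaction $\rho(x)=x_{-1}\otimes x_0$ such that
$$\rho(kx)=f(k_1)\,x_{-1}\,S^{-1}g(k_3)\otimes k_2x_0. \tag{8}$$
These are the modules over a Doi–Hopf smash product $D(f,g)$ of $K$ and $L^*$, of dimension $\dim K\dim L$.

The *standard object* is $L$, with coaction $\Delta$ and action $k\cdot l=f(k_1)\,l\,S^{-1}g(k_2)$. The image of
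$$\Lambda(k)=k\cdot1=f(k_1)S^{-1}g(k_2)$$
is a subobject. We call the pair *exact* if $\Lambda$ is bijective.

A *cycle* of length $m$ is a family of spans $L_{n-1}\xleftarrow{g_n}K_n\xrightarrow{f_n}L_n$, $n\in\mathbb Z/m$. It defines a pair $\bigotimes K_n\rightrightarrows\bigotimes L_n$, and hence a category $\mathcal Y$. The *$N$-cycle* of a pair repeats it $N$ times.

We use the following theorem of Skryabin [10, Theorem 6.1]. Let $Q$ be a left coideal subalgebra of a finite-dimensional Hopf algebra $E$, and let $Q^+=Q\cap\ker\varepsilon$. A *relative Hopf module* is a left $Q$-module and left $E$-comodule with $\rho(qx)=\Delta(q)\rho(x)$. Every such module is $Q$-free, and $V\mapsto V/Q^+V$ is an equivalence onto the left $E/Q^+E$-comodules.

The next lemma is a concrete relative of the cyclicity of category-valued traces [11].

**Lemma 4 (contraction).** *Let $A\xleftarrow{\alpha}Q\xrightarrow{\beta}B$ be Hopf maps such that $q\mapsto\beta(q_1)\otimes\alpha(q_2)$ is injective.*

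*(i) We have $\dim(A\otimes_QB)=\dim A\dim B/\dim Q$.*

*(ii) Suppose this span occurs in a cycle of length at least 2. Let $i:A\to G$ and $j:B\to G$ be Hopf maps with $i\alpha=j\beta$, such that $a\otimes b\mapsto i(a)j(b)$ is a bijection $A\otimes_QB\to G$. Replace the span by $G$, composing the adjacent maps with $i$ and $j$. Then $V\mapsto V/Q^+V$ is an equivalence between the categories of the two cycles. It divides dimensions by $\dim Q$ and preserves the standard object and its vector $1$.*

*Proof.* Put $E=A^{\rm op}\otimes B$ and $\kappa(q)=S^{-1}\alpha(q_2)\otimes\beta(q_1)$. This is an injective algebra map, and
$$\Delta\kappa(q)=\big(S^{-1}\alpha(q_3)\otimes\beta(q_1)\big)\otimes\kappa(q_2).$$
So it identifies $Q$ with a left coideal subalgebra of $E$.

In $A\otimes_QB$ we have $\kappa(q)(a\otimes b)=\varepsilon(q)\,a\otimes b$. In $E$ we have $\kappa(q_1)(a\alpha(q_2)\otimes b)=a\otimes\beta(q)b$. Hence $E/Q^+E=A\otimes_QB$, and freeness gives (i).

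In (ii), $E/Q^+E$ is the coalgebra $G$, with right $E$-action $y\cdot(a\otimes b)=i(a)\,y\,j(b)$. Let $K^\flat$ and $L^\flat$ be the tensor products of the remaining $K_n$ and $L_n$. Make $K^\flat$ an $E$-comodule by
$$k\mapsto\big(f_A(k_1)\otimes S^{-1}g_B(k_3)\big)\otimes k_2,$$
where $f_A$ and $g_B$ are the adjacent maps into $A$ and $B$, extended by counits.

By (8), an object for the original cycle is a relative Hopf module $V$ with two morphisms of relative Hopf modules: an action $V\otimes K^\flat\to V$ and a coaction $V\to L^\flat\otimes V$. Here $L^\flat$ is a multiplicity space. These morphisms must satisfy the module and comodule axioms and the $L^\flat$-part of (8), all of which are identities between morphisms.

Skryabin's equivalence commutes with tensoring on the right by $E$-comodules. It therefore transports the two morphisms and their identities, in both directions. By the formula for the $E$-action on $G$, the result is exactly an object for the contracted cycle. The standard object $E\otimes L^\flat$ goes to $G\otimes L^\flat$. ∎

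### 4.2 Derived pairs

The following construction is modelled on the Cayley transform of a classical $r$-matrix [15]. For an exact pair put
$$L_+=f(K),\quad L_-=g(K),\quad K^\circ=L_+\cap L_-,\quad L^\circ=K/(\ker f+\ker g).$$
Let $p_\pm:L_\pm\to L^\circ$ be the induced projections. The *derived pair* is $(p_-,p_+)$, restricted to $K^\circ$.

**Proposition 5.** *The derived pair is exact. For every $N\ge1$, the categories of the $N$-cycles of the pair and of its derived pair are equivalent, with dimensions multiplied by $(\dim K^\circ/\dim K)^N$.*

*Proof.* Since $\Lambda$ is injective, so is $(f\otimes g)\Delta$. Also $L_-\otimes_KL_+=L^\circ$. So the span $L_-\leftarrow K\to L_+$ can be contracted to $L^\circ$, and
$$\dim L^\circ=\dim L_+\dim L_-/\dim K .$$
Since $\Lambda$ is onto, $L_+L_-=L$. This says that $(f^*\otimes g^*)\Delta$ is injective on $L^*$. We have $L^*/(\ker f^*+\ker g^*)=(K^\circ)^*$, so the same argument gives
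$$\dim K^\circ=\dim L_+\dim L_-/\dim L=\dim L^\circ .$$
By Lemma 4(i), the surjection $L_+\otimes_{K^\circ}L_-\to L$ is then bijective. So the span $L_+\leftarrow K^\circ\to L_-$ can be contracted to $L$.

Consider the cycle of length $2N$ that repeats
$$L_-\leftarrow K\to L_+\leftarrow K^\circ\to L_- .$$
Contracting all copies of $K^\circ$ gives the $N$-cycle of the pair. Contracting all copies of $K$ gives the $N$-cycle of the derived pair. This proves the equivalence and the dimension factor.

A contraction carries the subobject generated by $1$ in the standard object to the corresponding subobject. So it preserves and reflects surjectivity of $\Lambda$. Take $N=1$ and use $\dim K^\circ=\dim L^\circ$ to get exactness. ∎

The dimension drops unless $f$ and $g$ are both bijective. Iteration therefore ends at an exact pair isomorphic to $(\mathrm{id}_C,\theta)$, with $\theta$ an automorphism. This is the **core**.

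In the $N$-cycle of the core, contract $N-1$ successive spans, with $i=\mathrm{id}$ and $j=\theta,\theta^2,\dots$. What remains is the pair $(\mathrm{id},\theta^N)$. This proves:

**Corollary 6.** *The category of the $N$-cycle of an exact pair is equivalent to the category of modules over $D_N=D(\mathrm{id}_C,\theta^N)$. Dimensions are multiplied by $\dim C/(\dim K)^N$.*

**Lemma 7.** *Let $\phi$ be a Hopf automorphism of $C$. Then $D(\mathrm{id},\phi)$ is simple if and only if $(\mathrm{id},\phi)$ is exact.*

*Proof.* The algebra has dimension $(\dim C)^2$. If it is simple, the nonzero module $\Lambda(C)$ has dimension at least $\dim C$, so $\Lambda$ is bijective.

Conversely, let $\Lambda$ be bijective. The distinguished grouplike $\gamma\in C$ is fixed by $\phi$. So $\Lambda(\gamma)=1=\Lambda(1)$, and $\gamma=1$. Thus a nonzero integral $\lambda\in C^*$ is two-sided.

Put $\psi=\lambda\Lambda^{-1}$. From $\Delta\Lambda(k)=k_1S^{-1}\phi(k_3)\otimes\Lambda(k_2)$ we get $l_1\psi(l_2)=\psi(l)1$. So $\psi$ is a multiple of $\lambda$. It therefore acts on the standard object by the rank-one operator $l\mapsto\psi(l_1)l_2=\psi(l)1$.

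The image of $D(\mathrm{id},\phi)$ in $\operatorname{End}C$ thus contains all operators $l\mapsto\psi(k'\cdot l)\Lambda(k)$. The pairing $\psi(k'\cdot\Lambda(k''))=\lambda(k'k'')$ is nondegenerate, so these operators span $\operatorname{End}C$. ∎

### 4.3 The pair of a factorizable Hopf algebra

Take $K=H^{*\rm cop}$ and $L=H$, and set
$$f(\varphi)=\varphi(R),\qquad g(\varphi)=S^2\big(\varphi(R_{21}^{-1})\big).$$
Using $R^{-1}=(\mathrm{id}\otimes S^{-1})R$, one finds $\Lambda(\varphi)=S\big(\varphi(R_{21}^{-1}R^{-1})\big)$.

This map is bijective. Indeed, the components of $(R_{21}R)^{-1}$ span a subalgebra, namely the image of the Drinfeld map of the $R$-matrix $R_{21}^{-1}$ [4, Proposition 6.1]. By finite-dimensionality it contains the components of $R_{21}R$, so it is $H$. Hence $(R_{21}R)^{-1}$ and its flip are nondegenerate tensors.

So this pair is exact. Its core is, by definition, the core $(C,\theta)$ of $H$.

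## 5. Doubling the chiral algebra

Let $H$ be factorizable ribbon and $N\ge3$.

### 5.1 Splitting off the monodromy

Let $M=v^{1-N}J_1\cdots J_N$. For $0<\nu<N$ write $M=v^{-1}UW$, where $U=U_{0\nu}$ and $W$ is the holonomy along the complementary arc. Relations (1) give $U^1R_{12}W^2=W^2R_{21}U^1$. With (3) and (4) this yields
$$M^1RM^2=R\,\Delta(M),\qquad R_{21}U^1M^2=M^2R_{21}U^1. \tag{9}$$
By a theorem of Majid [4, Propositions 2.4 and 6.1], the first relation means that $M=R_{\mu a}R_{a\mu}$ for a unique algebra map $\mu:H\to\mathcal J_N$. The subscript $\mu$ marks a leg to which $\mu$ is applied.

We now use the unbraiding trick of [16]. Put $\tilde U_{0\nu}=R_{\mu a}^{-1}U_{0\nu}$. The element $R_{21}R_{\mu1}$ is a coproduct in the legs $(2,\mu)$, so it commutes with $M^2$. The second relation in (9) then shows that $\tilde U_{0\nu}$ commutes with $\mu(H)$.

The corresponding link variables are $R_{\mu a}^{-1}J_1,J_2,\dots,J_{N-1}$. They satisfy the open chain relations; for the first link this follows from $R_{\mu1}R_{\mu2}R_{12}=R_{12}R_{\mu2}R_{\mu1}$. We obtain a surjection
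$$H\otimes\mathcal B_N\to\mathcal J_N. \tag{10}$$

### 5.2 The doubling isomorphism

Let $T_N$ be the algebra $D$ of the $N$-cycle of the pair in §4.3. It has dimension $d^{2N}$.

**Proposition 8.** *We have $T_N\cong\operatorname{Mat}_d\otimes\,\mathcal B_N\otimes\mathcal B_N^{\rm op}$, and (10) is an isomorphism.*

*Proof.* Encode the action of $K_n$ by $X_n\in H\otimes T_N$, so that $\varphi$ acts as $\varphi(X_n)$. Encode the coaction of $L_n$ by $Y_n$, so that $\rho_n(x)=Y_n(1\otimes x)$. These elements are invertible and their components generate $T_N$. The module and comodule axioms and (8) read
$$X_n^1X_n^2=\Delta(X_n),\qquad Y_n^1Y_n^2=\Delta'(Y_n),$$
$$X_n^1Y_{n-1}^2=Y_{n-1}^2R_{21}^{-1}X_n^1,\qquad Y_n^2X_n^1=X_n^1R_{12}Y_n^2. \tag{11}$$
All other pairs commute.

*Two commuting families of currents.* Put $J_n=vY_{n-1}X_n$. Then
$$J_n^1J_n^2=(v\otimes v)R_{21}^{-1}\Delta(Y_{n-1}X_n)=R\,\Delta(J_n),$$
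and the remaining relations (1) follow at once from (11). So $\mathcal J_N$ maps to $T_N$.

Inverting (11) shows that $X_n'=X_{-n}^{-1}$ and $Y_n'=Y_{-n-1}^{-1}$ satisfy the same relations for $H^{\rm cop}$. Thus $J_n'=vY'_{n-1}X'_n=v(X_{-n}Y_{-n})^{-1}$ defines a map $\mathcal J_N(H^{\rm cop})\to T_N$. The two images commute. The only nontrivial checks are
$$X_n^1Y_n^1\,Y_{n-1}^2X_n^2=Y_{n-1}^2R_{21}^{-1}X_n^1X_n^2R_{21}Y_n^1=Y_{n-1}^2X_n^2\,X_n^1Y_n^1,$$
$$Y_n^2X_{n+1}^2\,X_n^1Y_n^1=X_n^1R_{12}Y_n^2Y_n^1R_{12}^{-1}X_{n+1}^2=X_n^1Y_n^1\,Y_n^2X_{n+1}^2 .$$

*The matrix factor.* Put $X=X_0=X_N$. It commutes with $J_2,\dots,J_{N-1}$, and
$$J_1^2X^1=X^1R_{12}J_1^2,\qquad J_N^2X^1=X^1J_N^2R_{21}.$$
So $M^2X^1=X^1R_{12}M^2R_{21}$. By factorizability this says
$$\mu(\xi)X=X\,(\mathrm{id}\otimes\mu)\Delta(\xi)\qquad(\xi\in H).$$
Hence $X$ and $M$ generate a copy $\mathcal H$ of the Heisenberg double $H^*\#H\cong\operatorname{Mat}_d$.

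Since $R_{\mu2}X^1=X^1R_{12}R_{\mu2}$, the element $R_{\mu2}^{-1}J_1^2$ commutes with $X^1$. So the image of $\mathcal B_N$ under (10) commutes with $\mathcal H$. The primed monodromy is $M'=v^2XM^{-1}X^{-1}$, and $X_0'=X^{-1}$. The primed construction therefore produces the same $\mathcal H$.

Using (6), we get a homomorphism $\operatorname{Mat}_d\otimes\,\mathcal B_N\otimes\mathcal B_N^{\rm op}\to T_N$. Its image contains the components of $X_0$ and of all $Y_{n-1}X_n$ and $X_nY_n$, so it is onto. Both sides have dimension $d^{2N}$, so it is an isomorphism. Its restriction to $H\otimes\mathcal B_N$ factors through (10), which is therefore injective. ∎

## 6. Proof of Theorem 1

**Part (a).** Combine Proposition 8 with Corollary 6. Removing the factor $\operatorname{Mat}_d$ changes the dimension factor from $c/d^N$ to $c/d^{N-1}$.

**Part (b).** By (a) and Lemma 7, condition 1 holds if and only if $\mathcal B_N$ is a matrix algebra. The same is true of condition 2, because the dimension of the basic algebra is Morita invariant and multiplicative under tensor products.

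For condition 3 we need the relations of the right currents, stated in [1, §2.4]. Their derivation does not use semisimplicity. With $m=n-1$, (2) gives
$$R_{1[n]}J_n^2=J_n^2R_{1[n]}R_{12},\qquad R_{[n]1}J_n^2=J_n^2R_{21}R_{[n]1},$$
$$J_n^2R_{1[m]}=R_{1[m]}R_{12}J_n^2,\qquad J_n^2R_{[m]1}=R_{21}R_{[m]1}J_n^2 .$$
These identities reduce the commutativity of $J_n^R$ with $J_{n\pm1}$ to (1), and its commutativity with $J_n$ to (4). They also give
$$J_n^{R,2}J_n^{R,1}=R_{2[n]}R_{1[n]}R_{12}(J_n^1J_n^2)^{-1}R_{12}R_{[m]2}R_{[m]1}=R\,\Delta(J_n^R),$$
$$J_{n+1}^{R,2}R\,J_n^{R,1}=R_{2[n+1]}(J_{n+1}^2)^{-1}R_{[n]2}R_{12}R_{1[n]}(J_n^1)^{-1}R_{[m]1}=J_n^{R,1}J_{n+1}^{R,2}.$$
So $J_N^R,\dots,J_1^R$ satisfy the relations of $\mathcal J_N(H^{\rm cop})$. Their monodromy has the form $M^R=R_{a\mu^R}R_{\mu^Ra}$ for an algebra map $\mu^R$. Multiplication gives a homomorphism
$$\pi:(H\otimes H)\otimes(\mathcal B_N\otimes\mathcal B_N^{\rm op})\to\mathcal K_N$$
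between algebras of dimension $d^{2N}$. Condition 3 says that $\pi$ is bijective. Let $G=H^{\otimes(N-1)}\subset\mathcal K_N$ be placed at the sites $1,\dots,N-1$.

*Suppose $\pi$ is bijective.* The invertible element $\mathbf U=U_{01}^1\cdots U_{0,N-1}^{N-1}\in G\otimes\mathcal K_N$ satisfies $(1\otimes\xi)\mathbf U=\mathbf U\Delta(\xi)$ for $\xi\in G$. For a finite-dimensional $\mathcal K_N$-module $W$, it identifies the free $G$-module $G\otimes W$ with $W^{\oplus\dim G}$. Taking coinvariants shows that $d^{N-1}$ divides $\dim W$.

Apply this to $W=\Omega\otimes\Omega^*$, where $\Omega$ is a simple $\mathcal B_N$-module and $H\otimes H$ acts trivially. We get $(\dim\Omega)^2\ge\dim\mathcal B_N$, so $\mathcal B_N$ is a matrix algebra.

*Suppose $\mathcal B_N$ is a matrix algebra.* Then $\ker\pi$ is generated by its intersection with $H\otimes H$. So it suffices to show that $x\otimes y\mapsto\mu(x)\mu^R(y)$ is injective.

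Let $w$ be the generator of the induced module $\mathcal K_N\otimes_G\Bbbk\cong\mathcal J_N\otimes\iota_0(H)$. For $1\le\nu\le N$ put $u_\nu=(J_1\cdots J_\nu)^{-1}R_{[0]a}w$. For $\nu<N$, (2) gives $(\mathrm{id}\otimes\iota_\nu)\Delta(\xi)u_\nu=\varepsilon(\xi)u_\nu$. Hence $\iota_\nu(\xi)u_\nu=S(\xi)u_\nu$, and so $R_{[\nu]a}R_{a[\nu]}u_\nu=v^2u_\nu$. By induction,
$$J_\nu^R\cdots J_1^Rw=v^{2\nu-2}R_{a[\nu]}u_\nu,\qquad\text{and so}\qquad M^Rw=R_{a[0]}M^{-1}R_{[0]a}w. \tag{12}$$

Since $M$ commutes with $(\mathrm{id}\otimes\iota_0)\Delta(H)$, we have $\iota_0(\xi)\mu(x)=\mu(\xi_1xS\xi_2)\iota_0(\xi_3)$. Therefore $\sigma(\xi)=\mu(S\xi_1)\iota_0(\xi_2)$ is an algebra map commuting with $\mu$, and $\iota_0(\xi)=\mu(\xi_1)\sigma(\xi_2)$. It follows that
$$R_{a[0]}M^{-1}R_{[0]a}=R_{a\sigma}R_{a\mu}M^{-1}R_{\mu a}R_{\sigma a}=R_{a\sigma}R_{\sigma a}.$$
By (12) and factorizability, $\mu^R(y)w=\sigma(y)w$ for all $y$. Thus
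$$\mu(x)\mu^R(y)w=\mu(xSy_1)\iota_0(y_2)w,$$
which is injective as a function of $x\otimes y$. This proves (b).

**Part (c).** Let $a_N$ be the determinant of the map in condition 1. It is a homogeneous polynomial of degree $c$ in the entries of $\theta^N$, hence a linear function of $(\theta^{\otimes c})^N$. By Cayley–Hamilton, $(a_N)$ satisfies a linear recurrence of order $c^c$ whose first and last coefficients are nonzero. If $c^c$ consecutive terms vanished, all terms would. But $a_1\ne0$, because the core is exact.

**Part (d).** Subdivision fixes $M$ and the existing $U_{0x}$, hence also $\mu$ and $\tilde U_{0x}$. By (10) the limit is $H\otimes\mathcal A(\Sigma)$, where $\Sigma$ is the countably infinite set of all sites, ordered starting from $0$.

By (c), $\Sigma$ is an increasing union of finite sets of regular cardinalities $N_i$. So $\mathcal A(\Sigma)$ is a unital increasing union of matrix algebras of sizes $d^{(N_i-1)/2}$. Such unions are classified by their supernatural number, which here is $d^\infty$. ∎

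## 7. Examples and the two-chirality theorem

**Small quantum groups.** Let $\mathfrak g$ be simple of rank $r$, and let $q\in\mathbb C$ have odd order $\ell>1$. Assume $\ell$ is prime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. Then $H=u_q(\mathfrak g)$ is a non-semisimple factorizable ribbon Hopf algebra of dimension $\ell^{\dim\mathfrak g}$ [14].

**Corollary 9.** *For $H=u_q(\mathfrak g)$,*
$$\mathcal J_N\cong\begin{cases}\operatorname{Mat}_{\ell^{(N-1)\dim\mathfrak g/2}}(H),&N\text{ odd},\\[2pt] \operatorname{Mat}_{\ell^{((N-1)\dim\mathfrak g-r)/2}}(H)^{\oplus\ell^r},&N\text{ even}.\end{cases}$$

*Proof.* Here $L_\pm$ are the two Borel subalgebras, and $K^\circ=\mathbb CT$ with $T=(\mathbb Z/\ell)^r$. Let $\pi_\pm:L_\pm\to\mathbb CT$ be the projections. Projecting either leg of $R$ leaves its Cartan part, which is symmetric. So $\pi_+f=S\pi_-g$.

This map induces a surjection $L^\circ\to\mathbb CT$, which is bijective because $\dim L^\circ=\dim K^\circ$. The core is therefore $\mathbb CT$, with $\theta$ the inversion.

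For odd $N$, the map in Theorem 1(b) is $t\mapsto t^2$, which is bijective. For even $N$, $D_N$ is commutative and semisimple of dimension $\ell^{2r}$. By Theorem 1(a), $\mathcal B_N$ is then a product of $\ell^r$ matrix algebras of equal size. ∎

**Arbitrary periods.** Let $H$ be the algebra of complex functions on $\mathbb F_p^2$. Let $\omega$ be a primitive $p$-th root of unity and $t\in\mathbb F_p\setminus\{0,1\}$. Put
$$R(x,y)=\omega^{x_1y_2-tx_2y_1},\qquad v(x)=R(x,x)^{-1}.$$
Then $H$ is factorizable ribbon, $f$ and $g$ are bijective, and $\theta$ is induced by $\operatorname{diag}(t^{-1},t)$. So $N$ is regular exactly when $t^N\ne1$. By Dirichlet's theorem, $t$ can have any order $m\ge2$. The parity effect noted in [1] is the case $m=2$.

**Both chiralities.** Let $H$ be factorizable. By Section 6, the inverse right currents satisfy (1) for $\bar H=(H,\Delta',R^{-1},v^{-1})$. Twisting by $R$ identifies $\operatorname{Rep}\bar H$ with $\operatorname{Rep}H$ carrying the reversed braiding. For regular $N$, Theorem 1(b) says that $\mathcal K_N$ is the chiral algebra of $H\otimes\bar H$.

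Subdividing left and right currents separately thus gives embeddings $\mathcal K_N\to\mathcal K_{N'}$ between regular sizes, and these preserve both monodromies. They differ from the embeddings of [1], which preserve the left monodromy but in general not the right one. For instance, in the $\mathbb Z_p$ example of [1], the central element $g_0\cdots g_{N-1}$ is sent to a non-central element.

With the new embeddings, subdivide every link indefinitely and apply Theorem 2 to $H\otimes\bar H$. The sectors of the left and right currents together form
$$\operatorname{Rep}H\boxtimes(\operatorname{Rep}H)^{\rm rev}\simeq\operatorname{Rep}D(H),$$
where the last equivalence is the theorem of [17]. This is the category in Theorem B of [1], now obtained without semisimplicity as the product of two chiral categories.

## References

1. A. Yu. Alekseev, L. D. Faddeev, J. Fröhlich, V. Schomerus, *Representation theory of lattice current algebras*, arXiv:q-alg/9604017.
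2. A. Yu. Alekseev, L. D. Faddeev, M. A. Semenov-Tian-Shansky, *Hidden quantum groups inside Kac–Moody algebras*, Commun. Math. Phys. 149 (1992).
3. A. Yu. Alekseev, A. Recknagel, *The embedding structure and the shift operator of the U(1) lattice current algebra*, arXiv:hep-th/9503107.
4. F. Nill, *On the structure of monodromy algebras and Drinfeld doubles*, arXiv:q-alg/9609020.
5. F. Nill, K. Szlachányi, *Quantum chains of Hopf algebras with quantum double cosymmetry*, arXiv:hep-th/9509100.
6. F. Hausser, F. Nill, *Diagonal crossed products by duals of quasi-quantum groups*, arXiv:q-alg/9708004.
7. C. Jones, *DHR bimodules of quasi-local algebras and symmetric quantum cellular automata*, arXiv:2304.00068.
8. L. Hataishi, D. Jaklitsch, C. Jones, M. Yamashita, *On the structure of DHR bimodules of abstract spin chains*, arXiv:2504.06094.
9. H. Karuo, Z. Wang, *Center of stated SL(n)-skein algebras*, arXiv:2408.12520.
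10. S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007), arXiv:math/0610657.
11. J. Fuchs, G. Schaumann, C. Schweigert, *A trace for bimodule categories*, arXiv:1412.6968; V. Koppen, *Category-valued traces for bimodule categories: a representation-theoretic realization*, arXiv:1802.10035.
12. D. Kazhdan, G. Lusztig, *Tensor structures arising from affine Lie algebras I–IV*, J. Amer. Math. Soc. 6 (1993) and 7 (1994).
13. S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995.
14. V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Commun. Math. Phys. 172 (1995).
15. M. A. Semenov-Tian-Shansky, *What is a classical r-matrix?*, Funct. Anal. Appl. 17 (1983).
16. G. Fiore, H. Steinacker, J. Wess, *Unbraiding the braided tensor product*, J. Math. Phys. 44 (2003).
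17. N. Reshetikhin, M. A. Semenov-Tian-Shansky, *Quantum R-matrices and factorization problems*, J. Geom. Phys. 5 (1988).
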